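\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand\npf{\mbox{ }\hfill$\Box$\vskip6pt}

\title{A short proof of Yuster's theorem on tiling with\\ blow-ups of transitive tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $TT(h,k)$ be the transitive tournament on $k$ vertices with every vertex blown up into an
independent $h$-set. Yuster proved that a large oriented graph with $n$ vertices and minimum degree
at least $c_kn$ can be tiled by copies of $TT(h,k)$ up to $\epsilon n$ vertices, where $c_2=1/2$,
$c_3=5/6$ and $c_k=1-2^{-k-\log k}$ for $k\ge 4$.
We give a short proof that treats all $k$ at once. It needs no regularity lemma, no
Hajnal--Szemer\'edi theorem and no linear programming: the vertices are split at random into many parts,
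and tiles are removed greedily from a window of consecutive parts that slides along the partition.
The only result quoted in the proof is Hoeffding's inequality.
The proof works as soon as $n$ exceeds a fixed power of $1/\epsilon$.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and logarithms are to base $2$.
Adjacency and degree in an oriented graph refer to the underlying undirected graph.
An {\em $H$-tiling} is a family of vertex-disjoint copies of $H$, and an {\em $H$-factor} is an
$H$-tiling that covers every vertex.
Hajnal and Szemer\'edi \cite{HaSz} proved that a graph on $n$ vertices with minimum degree at least
$(1-1/r)n$ has a $K_r$-factor whenever $r$ divides $n$. Shorter proofs were found by Kierstead and
Kostochka \cite{KiKo} and, very recently, by DeBiasio \cite{De}.
Using the regularity lemma, Alon and Yuster \cite{AlYu1,AlYu2} obtained approximate versions
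for arbitrary $r$-chromatic graphs in place of $K_r$.

Yuster \cite{Yu} considered the corresponding problem for oriented graphs.
The {\em blow-up} $T(t)$ of a tournament $T$ has an independent {\em class} of $t$ vertices for each
vertex of $T$, and whenever $u\to v$ in $T$, it has all edges from the class of $u$ to the class of $v$.
We write $TT_k$ for the transitive tournament of order $k$, and $TT(h,k)$ for its blow-up with classes of
size $h$. A {\em balanced $k$-coloring} of a digraph $H$ is a partition of its vertices into $k$
classes of equal size, numbered so that every edge goes from an earlier class to a later one.\footnote{The
numbering is left implicit in \cite{Yu}, where it is used in the reduction to $TT(h,k)$. It cannot be
dropped: the directed path on nine vertices can be colored cyclically with three colors, but it lies in no
blow-up of $TT_6$.}
The least $k$ for which such a coloring exists is denoted by $\vec\chi(H)$.
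Our purpose is to give a simple proof of the main result of \cite{Yu}.

\begin{theo}[Yuster]
\label{t1}
Put $c_2=1/2$, $c_3=5/6$, and $c_k=1-2^{-k-\log k}$ when $k\ge 4$.
Given a digraph $H$ with $\vec\chi(H)=k\ge 2$ and $\epsilon>0$, there is an $N=N(\epsilon,H)$ such that
every oriented graph with $n>N$ vertices and minimum degree at least $c_kn$ has an $H$-tiling
that misses at most $\epsilon n$ vertices.
\end{theo}

The original proof applies the directed regularity lemma, and then applies the theorem of \cite{AlYu2} to
the cluster graph. That theorem rests in turn on the regularity lemma and on the Hajnal--Szemer\'edi theorem.
The closest later work is by DeBiasio, Lo, Molla and Treglown \cite{DLMT}, who improved the constants for
$k\ge4$. They tile small tournaments fractionally by linear programming duality, obtain a fractional tiling of
the whole graph from the Hajnal--Szemer\'edi theorem, and round it with the regularity lemma. They also
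note that, for tiles $TT_k$, the rounding can be done without regularity as in \cite{AFHRRS}.
Tilings by blow-ups were developed as a substitute for regularity by Lang \cite{La} and by Lang and
Sanhueza-Matamala \cite{LaSa}. In \cite{LaSa}, and in recent work of Wang and Wei \cite{WaWe}, such a tiling
is improved again and again, with its classes shrinking at each step.

In the proof below a tile, once chosen, is never changed. The main step is Lemma \ref{l32}, which
covers almost all of the graph by blow-ups of tournaments in a single greedy pass.
This pass replaces the Hajnal--Szemer\'edi theorem, the regularity and embedding lemmas, and the
iterated improvement. We know of no earlier appearance of it, although handing leftover vertices on to a
further random set is familiar from iterative absorption \cite{BGKLMO}.
The other ingredients have clear sources. The plan of first finding tournaments of a fixed order and then
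tiling inside them is Yuster's. Lemma \ref{l21} is essentially the fractional tiling lemma of \cite{DLMT},
with the same constant. We prove it without duality, by a variant of the greedy step in
\cite[Lemma 2.1]{Yu} that closes up into a cycle. Lemma \ref{l22} is a classical result of Erd\H{o}s
\cite{Er}, and combining it with the pigeonhole principle to find a blow-up is done as in \cite{La}.

Section 2 proves the two auxiliary lemmas, and Section 3 proves Theorem \ref{t1}.
Section 4 recalls the examples that limit the constants $c_k$, and Section 5 collects some further remarks.

\section{Lemmas and tools}
Following \cite{Yu}, let $f^*(k)$ be the least positive integer such that, in every tournament with at least
$f^*(k)$ vertices, every vertex lies in a copy of $TT_k$. We have
$$
k\le f^*(k)\le 2^{k-1}.
$$
Indeed, for $k\ge2$, a vertex of a tournament of order at least $2^{k-1}$ has $2^{k-2}$ out-neighbors or
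$2^{k-2}$ in-neighbors, and by induction these contain a $TT_{k-1}$. Define
$$
r_k=k\,(f^*(k)-k+1).
$$

\begin{lemma}
\label{l21}
Let $h\ge1$, $k\ge2$, $r=r_k$ and $t=h\cdot(2^r)!$. For every tournament $T$ on $r$ vertices,
$T(t)$ has a $TT(h,k)$-factor.
\end{lemma}
{\bf Proof}\,
Put $x=f^*(k)-k+1$, so that $r=kx$, and consider any $x$-set $X=\{u_1,\ldots,u_x\}$ of vertices of $T$.
We choose, one at a time, disjoint $(k-1)$-sets $S_1,\ldots,S_x\subset V(T)$ such that $S_i\cup\{u_i\}$
spans a $TT_k$ for each $i$. (The set $S_i$ may contain vertices of $X$ other than $u_i$.)
When $S_i$ is due, the number of vertices outside $S_1\cup\cdots\cup S_{i-1}$ is at least
$$
kx-(k-1)(x-1)=f^*(k).
$$
These vertices and $u_i$ therefore contain a $TT_k$ through $u_i$, and we take its other vertices as $S_i$.

Let $\phi(X)$ be the set of vertices that lie in no $S_i$. It is again an $x$-set, and
the $x$ copies of $TT_k$ just found cover each vertex $v$ exactly
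\begin{equation}
\label{e1}
1+{\bf 1}_X(v)-{\bf 1}_{\phi(X)}(v)
\end{equation}
times. Since $\phi$ maps the family of $x$-sets to itself, it has a cycle, of some length $s\le 2^r$.
Summing (\ref{e1}) over the sets $X$ on this cycle, the indicators cancel. We obtain a list of copies of
$TT_k$, possibly with repetitions, that covers every vertex of $T$ exactly $s$ times.

Repeat the list $(2^r)!/s$ times, so that every vertex is covered exactly $t/h$ times.
For each vertex $v$ of $T$, split its class in $T(t)$ into $t/h$ blocks of size $h$, and give one block to each
entry of the list that contains $v$. The $k$ blocks given to an entry span a $TT(h,k)$, and these copies form a factor. \npf

The next lemma is due to Erd\H{o}s \cite{Er}. We include the standard proof.

\begin{lemma}
\label{l22}
For integers $r,t\ge1$ and $0<p\le1$ there is a $w=w(r,t,p)$ with the following property.
If $U_1,\ldots,U_r$ are finite sets of size at least $w$, and $E\subset U_1\times\cdots\times U_r$ has
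$|E|\ge p|U_1|\cdots|U_r|$, then there are $t$-sets $A_i\subset U_i$ with $A_1\times\cdots\times A_r\subset E$.
\end{lemma}
{\bf Proof}\,
For $r=1$ take $w=t/p$. For $r>1$ take $w=\max\{t^2/p^t,\ w(r-1,t,p^t/2)\}$.
Pick $u_1,\ldots,u_t\in U_1$ uniformly and independently, and let $E'$ consist of those
$y\in U_2\times\cdots\times U_r$ with $(u_i,y)\in E$ for all $i$.
By convexity of $z\mapsto z^t$, the expected density of $E'$ in $U_2\times\cdots\times U_r$ is at least $p^t$.
The probability that two of the $u_i$ coincide is at most $\binom t2/|U_1|\le p^t/2$.
Hence for some choice of distinct $u_1,\ldots,u_t$ the density of $E'$ is at least $p^t/2$.
Take these as $A_1$ and apply induction to $E'$. \npf

We also use Hoeffding's inequality \cite{Ho}: if $Z$ is a sum of at most $n$ independent $0/1$ random variables,
then $\Pr(|Z-{\mathbb E}Z|>a)\le 2e^{-2a^2/n}$ for all $a>0$.

\section{Proof of Theorem \ref{t1}}
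From $f^*(k)\le 2^{k-1}$ we get $r_2\le2$, $r_3\le6$ and $r_k<k2^k=2^{k+\log k}$, so $1-1/r_k\le c_k$ for
every $k\ge2$. Moreover, a digraph with $\vec\chi(H)=k$ is a spanning subgraph of $TT(h,k)$, where $h=|V(H)|/k$.
Theorem \ref{t1} is therefore a consequence of the following statement, which also contains the sharper
form given in \cite[Theorem 3.1]{Yu}.

\begin{theo}
\label{t31}
Let $h\ge1$, $k\ge2$ and $\epsilon>0$. If $n$ is sufficiently large, then every oriented graph with $n$ vertices
and minimum degree at least $(1-1/r_k)n$ has a $TT(h,k)$-tiling that misses at most $\epsilon n$ vertices.
\end{theo}

The work is done by the next lemma. The idea is that when a clique is built greedily, its $i$th vertex
has to avoid the non-neighbors of only $i-1$ earlier vertices. So we take the last vertex from
a part that is still nearly full, and the first vertex from a part that is nearly used up.

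\begin{lemma}
\label{l32}
Let $r\ge2$ and $t\ge1$ be integers and let $0<\epsilon<1$. If $n$ is sufficiently large, then in every oriented graph
$G$ with $n$ vertices and minimum degree at least $(1-1/r)n$, all but at most $\epsilon n$ vertices can be
covered by vertex-disjoint blow-ups $T(t)$ of $r$-vertex tournaments $T$, which need not be all the same.
\end{lemma}
{\bf Proof}\,
Put $\gamma=\epsilon/3$, $L=\lceil r/\gamma\rceil$ and $m=n/(rL)$.
Place each vertex in one of $L$ parts $V_1,\ldots,V_L$, uniformly and independently.
A vertex has at most $n/r$ non-neighbors, so the expected number of them in a given part is at most $m$,
while the expected size of a part is $rm$.
Since $2(n+1)Le^{-2n^{1/3}}<1$ for large $n$, Hoeffding's inequality allows us to fix a partition in which
\begin{itemize}
\item[(i)] every part has at least $rm-n^{2/3}$ vertices, and
\item[(ii)] every vertex has at most $m+n^{2/3}$ non-neighbors in every part.
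\end{itemize}

We proceed in rounds $j=1,\ldots,L-r+1$. In round $j$ we remove, one after another,
$q=\lfloor(1-\gamma)m/t\rfloor$ blow-ups $T(t)$ of tournaments on $\{1,\ldots,r\}$, each having its $i$th class in
$V_{j+i-1}$ for $i=1,\ldots,r$.

To see that the next blow-up can always be found, suppose that we are in round $j$, and let $U_i$ be the set of
vertices still present in $V_{j+i-1}$. This part was not touched before round $j+i-r$. It has thus been
used in at most $r-i+1$ rounds, including the current one, and each round takes at most $(1-\gamma)m$ of its
vertices. By (i),
$$
|U_i|\ \ge\ rm-n^{2/3}-(r-i+1)(1-\gamma)m\ \ge\ (i-1)m+\gamma m-n^{2/3}.
$$
Choose $v_1\in U_1,\ldots,v_r\in U_r$ in this order, each adjacent to all the earlier ones.
By (ii), the number of choices for $v_i$ is at least
$$
|U_i|-(i-1)(m+n^{2/3})\ \ge\ \gamma m-rn^{2/3}\ \ge\ \gamma m/2 .
$$
Each of the resulting tuples $(v_1,\ldots,v_r)$ defines a tournament on $\{1,\ldots,r\}$, with $a\to b$
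when $v_a\to v_b$. Let $T$ be the tournament that occurs most often, and let $E$ be the set of tuples that define it. Then
$$
|E|\ \ge\ 2^{-\binom r2}(\gamma m/2)^r\ =\ pn^r\ \ge\ p|U_1|\cdots|U_r|,
\qquad\mbox{where } p=2^{-\binom r2}\Big(\frac{\gamma}{2rL}\Big)^r .
$$
As $p$ does not depend on $n$, we have $|U_i|\ge\gamma m/2\ge w(r,t,p)$ for large $n$.
Lemma \ref{l22} gives $t$-sets $A_i\subset U_i$ with $A_1\times\cdots\times A_r\subset E$, and these are the classes
of a copy of $T(t)$, as required.

There are at least $(1-\gamma)L$ rounds, and each covers $rqt\ge r((1-\gamma)m-t)$ vertices.
For large $n$, the total is at least $(1-\gamma)^2n-Lrt\ge(1-\epsilon)n$. \npf

\noindent
{\bf Proof of Theorem \ref{t31}:}\,
We may assume that $\epsilon<1$. Apply Lemma \ref{l32} with $r=r_k$ and $t=h\cdot(2^r)!$.
By Lemma \ref{l21}, each of the resulting blow-ups has a $TT(h,k)$-factor. \npf

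\section{Lower bounds}
For completeness we recall the examples of \cite{Yu}. They show that $c_2$ and $c_3$ are best possible, and that
$1-c_k$ must be exponentially small in $k$. Since $TT(h,k)$ has a $TT_k$-factor, it is enough to consider $h=1$.
Let $\gamma>0$ be small and rational, and let $n$ be such that all the sizes below are integers.

For $k=2$, a complete bipartite graph with sides of sizes $(1/2\pm\gamma)n$ has minimum degree $(1/2-\gamma)n$, and
each of its matchings misses at least $2\gamma n$ vertices.

For $k=3$, take a complete $6$-partite graph with $|V_1|=(1/6-5\gamma)n$ and five other parts of size $(1/6+\gamma)n$.
Its minimum degree is $(5/6-\gamma)n$. Orient it so that $V_5\to V_6\to V_i\to V_5$ for all $i\le4$.
A triangle with two vertices in $V_5\cup V_6$ is then cyclic. Hence every $TT_3$ uses at least two of the other
$(2/3-2\gamma)n$ vertices, and a $TT_3$-tiling misses at least $3\gamma n$ vertices.

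For larger $k$, Erd\H{o}s and Moser \cite{ErMo} showed that there are $TT_k$-free tournaments of order
$2^{(1/2-o(1))k}$. Their blow-ups are also $TT_k$-free and have minimum degree $(1-2^{-(1/2-o(1))k})n$.

\section{Concluding remarks and open problems}
\begin{itemize}
\item
The proof gives a polynomial bound on $N$, where the regularity lemma gives one of tower type.
Indeed, $r$ and $t$ depend only on $h$ and $k$, the numbers $L$ and $1/p$ are bounded by polynomials in $1/\epsilon$,
and $w(r,t,p)$ is bounded by a polynomial in $1/p$.
So for $\epsilon\le1/2$, every requirement on $n$ in Lemma \ref{l32} holds once $n>\epsilon^{-C}$, for some $C=C(h,k)$.
Consequently the tiling in Theorem \ref{t1} can be chosen to miss only $O(n^{1-c})$ vertices, for some $c=c(H)>0$.
It is natural to ask whether the same degree condition allows a number of uncovered vertices that depends only on $H$.
\item
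Lemma \ref{l32} also yields the almost $H$-factor theorem of Alon and Yuster \cite{AlYu1} for an undirected graph $H$.
Orient the host graph arbitrarily and take $r=\chi(H)$ and $t=|V(H)|$. Rotating the colors of $H$ cyclically shows that
the complete $r$-partite graph with classes of size $t$ has an $H$-factor.
\item
The last paragraph of the proof of Lemma \ref{l21} needs only a list of copies of $TT_k$ that covers all vertices of
$T$ equally often, that is, a perfect fractional tiling with rational weights.
With a suitable $t$, Theorem \ref{t31} therefore holds with $r_k$ replaced by any $r$ such that all tournaments of order $r$
have a perfect fractional $TT_k$-tiling. By \cite{DLMT}, $r=12$ works for $k=4$, and the resulting constant $11/12$ is
best possible. We do not know the best constant for any $k\ge5$.
\end{itemize}

\end{document}
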